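# A short proof of optimal decay for one-dimensional damped waves with a potential

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sobajima proved optimal $L^2$ and energy decay, with weighted refinements, for $u_{tt}+u_t-u_{xx}+Vu=0$ on the line. We give a short, self-contained proof. It rests on the calculus inequality $\|g'\|_\infty^2\le 2\|g'\|_2\|-g''+Vg\|_2$, valid for $V\ge0$. No Nash, Hardy or Rellich inequality and no $L^1$ contraction property is used. The argument also removes the decay assumption on $V$ from the upper bounds, gives the sharp local energy decay rate $t^{-3}$, and yields lower bounds at every large time.

## 1. Introduction

All functions are real-valued. We write $\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and inner product of $L^2(\mathbb R)$, and $\langle x\rangle=(1+x^2)^{1/2}$. Throughout, we assume
$$V\in L^\infty(\mathbb R),\qquad V\ge0,\qquad V\text{ is not almost everywhere zero}.$$
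The operator $S=-\partial_x^2+V$, with domain $H^2(\mathbb R)$, is self-adjoint and nonnegative, and $\|S^{1/2}g\|^2=\int(g'^2+Vg^2)$.

Let $u\in C([0,\infty);H^1)\cap C^1([0,\infty);L^2)$ be the semigroup solution of
$$u_{tt}+u_t+Su=0,\qquad (u,u_t)(0)=(u_0,u_1)\in H^1\times L^2 .$$
Put
$$f=u_0+u_1,\qquad v(t)=e^{-tS}f,\qquad D=\|u_0\|_{H^1}+\|u_1\|,\qquad F=\|\langle x\rangle f\|_{L^1},$$
and assume $F<\infty$. The energy density, local energy and total energy of a function $w(x,t)$ are
$$\mathcal E(w)=w_t^2+w_x^2+Vw^2,\qquad E_R(w;t)=\int_{-R}^R\mathcal E(w)\,dx,\qquad E(w;t)=\int_{\mathbb R}\mathcal E(w)\,dx .$$

### Results

**Theorem 1.** There is a constant $C$, depending only on $V$, such that
$$\|u(t)-v(t)\|\le CDt^{-1},\qquad \|v(t)\|\le CFt^{-3/4}\qquad(t\ge1),\tag{1}$$
$$E_R(u;t)\le C(D^2+F^2)(1+t)^{-3}\min\{R,\sqrt{1+t}\}\qquad(t\ge0,\ R\ge1).\tag{2}$$
Moreover, for all $t\ge0$, with $C_\beta$ depending only on $V$ and $\beta$,
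$$\int_{\mathbb R}\frac{\mathcal E(u)}{\langle x\rangle^\beta}\,dx\le C_\beta(D^2+F^2)
\begin{cases}(1+t)^{-(5+\beta)/2},&0\le\beta<1,\\ (1+t)^{-3}\log(2+t),&\beta=1,\\ (1+t)^{-3},&\beta>1.\end{cases}\tag{3}$$

**Theorem 2.** Suppose also that $\int|x|V\,dx<\infty$, $f\ge0$ and $f\ne0$. Then for each $\beta\in[0,1)$ there is $c>0$ such that, for all large $t$,
$$\|u(t)\|^2\ge ct^{-3/2},\qquad \int_{\mathbb R}\frac{\mathcal E(u)}{\langle x\rangle^\beta}\,dx\ge ct^{-(5+\beta)/2}.\tag{4}$$
Consequently there is $c>0$ such that
$$\int_0^t(1+\tau)^{1/2}\|u(\tau)\|^2d\tau\ge c\log(1+t),\qquad
\int_0^t(1+\tau)^{3/2}E(u;\tau)\,d\tau\ge c\log(1+t)\tag{5}$$
for all $t\ge0$, with one exception: if $u_0=0$, the first inequality is asserted for $t\ge t_0$, where $t_0>0$ is arbitrary and $c$ depends on $t_0$.

If $f$ has compact support, there are $\rho,c>0$ such that $E_\rho(u;t)\ge ct^{-3}$ for all large $t$.

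### Previous work

For $V=0$, Matsumura [8] obtained the energy decay $t^{-3/2}$. Ikehata and Li showed that suitable potentials improve this to $t^{-2}$; see [6] and the account in [11].

The best previous result known to me is Sobajima's [11, Theorems 1.1 and 1.2]. For bounded continuous $V\ge0$ with $0<\int|x|V<\infty$, he proves (1), the case $0\le\beta<1$ of (3), and (5). The exception for $u_0=0$ is not recorded in [11], but it is necessary, because the first integral in (5) is then $O(t^3)$ as $t\to0$.

The proof in [11] has the following steps:

- construct two positive solutions of $\psi''=V\psi$ with prescribed asymptotics;
- derive Hardy, Rellich and weighted Nash inequalities;
- prove a weighted $L^1$ contraction property of $e^{-tS}$ and run Nash's argument;
- obtain lower bounds from space-time test functions and a differential inequality in the scale parameter.

Miyamoto and Sobajima [9] later shortened the proof of the weighted Nash inequality for a class of even potentials. Their derivation of the corresponding heat decay still uses the Hardy inequality and the $L^1$ contraction property.

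The comparison of $u$ with $v$ is the abstract diffusion phenomenon of Ikehata–Nishihara [4], Chill–Haraux [1] and Radu–Todorova–Yordanov [10]. See [5] for recent extensions. It is quoted from [10] in [11]; here it is proved in full.

### What is new

The main contribution is the proof. Lemma 3 below and one duality argument replace the first three steps above. A single time-independent test function replaces the fourth. Beyond calculus and basic existence theory, only the spectral theorem is used.

The conclusions are also stronger than those of [11]:

- Theorem 1 requires neither continuity nor decay of $V$, and it covers $\beta\ge1$.
- The local energy bound $O(t^{-3+\varepsilon})$, whose sharpness is left open in [11, Remark 1.2], becomes $O(t^{-3})$, and this rate is attained.
- The lower bounds (4) hold at each large time, rather than on average.

For $V=0$, inequality (6) below is the classical Agmon inequality applied to $g'$. Other one-dimensional estimates that are independent of a nonnegative potential appear in [3, 7], and I claim no priority for (6) itself. The duality step is standard in heat kernel theory [2]. The idea of testing against a cut-off solution of $\psi''=V\psi$ is taken from [11].

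## 2. A pointwise inequality and the heat flow

Fix $a\ge1$ such that $m:=\int_{-a}^aV>0$. In Sections 2–4, $C$ depends only on $V$.

**Lemma 3.** For $g\in H^2(\mathbb R)$ and $x\in\mathbb R$,
$$\|g'\|_\infty^2\le2\|g'\|\,\|Sg\|,\tag{6}$$
$$|g(x)|\le C\langle x\rangle\big(\|g'\|_\infty+\|Sg\|\big).\tag{7}$$

*Proof.* Since $g'\in H^1$, it is locally absolutely continuous and tends to $0$ at $\pm\infty$. Fix $x$ with $g'(x)\ne0$. Reflecting both $g$ and $V$ about $x$ if necessary, we may assume $g(x)g'(x)\ge0$. Replacing $g$ by $-g$ if necessary, we may then assume $g'(x)>0$ and $g(x)\ge0$.

Let $b$ be the first zero of $g'$ to the right of $x$, with $b=\infty$ if there is none. On $(x,b)$ both $g'$ and $g$ are positive, so $Vgg'\ge0$ there. Hence
$$g'(x)^2=-2\int_x^bg'g''=2\int_x^bg'\,(Sg-Vg)\le2\int_x^b g'\,Sg\le2\|g'\|\,\|Sg\|.$$
This proves (6).

By the mean value theorem for integrals, there is $\xi\in[-a,a]$ with
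$$m\,g(\xi)=\int_{-a}^aVg=g'(a)-g'(-a)+\int_{-a}^aSg .$$
Thus $m|g(\xi)|\le2\|g'\|_\infty+\sqrt{2a}\,\|Sg\|$. Since $|g(x)|\le|g(\xi)|+(|x|+a)\|g'\|_\infty$, (7) follows. ∎

**Lemma 4.** For $t\ge1$ and $R\ge1$,
$$\|v(t)\|\le CFt^{-3/4},\qquad E_R(v;t)\le CF^2t^{-3}\min\{R,\sqrt t\}.$$

*Proof.* Let $h\in L^2$, $s\ge\frac12$ and $g=e^{-sS}h$. The spectral theorem gives
$$\|g'\|\le\|S^{1/2}g\|\le s^{-1/2}\|h\|,\qquad\|Sg\|\le s^{-1}\|h\|.\tag{8}$$
By Lemma 3,
$$|g'(x)|+\langle x\rangle^{-1}|g(x)|\le Cs^{-3/4}\|h\|.\tag{9}$$
Therefore $|(v(s),h)|=|(f,g)|\le CFs^{-3/4}\|h\|$. As $h$ is arbitrary, $\|v(s)\|\le CFs^{-3/4}$ for $s\ge\frac12$.

Now take $s=t/2$ and $h=v(t/2)$ in (8) and (9). At time $t\ge1$ we obtain
$$\|S^{1/2}v\|\le CFt^{-5/4},\qquad\|v_t\|=\|Sv\|\le CFt^{-7/4},\qquad|v_x|+\langle x\rangle^{-1}|v|\le CFt^{-3/2}.$$
The first two bounds give $E(v;t)\le CF^2t^{-5/2}$, which settles the case $R\ge\sqrt t$. For $1\le R\le\sqrt t$, integrate by parts:
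$$E_R(v;t)=\int_{-R}^Rv_t^2+\big[vv_x\big]_{-R}^R+\int_{-R}^Rv\,Sv
\le CF^2\big(t^{-7/2}+Rt^{-3}+R^{3/2}t^{-13/4}\big)\le CF^2Rt^{-3}.$$
This proves the lemma. ∎

## 3. Comparison with the heat flow

The next lemma is a form of the known diffusion phenomenon [1, 10]. We prove it by the usual splitting into low and high frequencies.

**Lemma 5.** For $t\ge1$,
$$t^2\|u(t)-v(t)\|^2+t^3E(u-v;t)\le CD^2,$$
and the left side tends to $0$ as $t\to\infty$.

*Proof.* By the spectral theorem, identify $L^2(\mathbb R)$ with a space $L^2(\nu)$ on which $S$ is multiplication by a function $\lambda\ge0$. At almost every point, $u$ becomes the solution of
$$y''+y'+\lambda y=0,\qquad y(0)=y_0,\quad y'(0)=y_1,$$
where $y_0,y_1$ represent $u_0,u_1$. The difference $u-v$ becomes $r=y-(y_0+y_1)e^{-\lambda t}$. Put
$$d=\big((1+\lambda)y_0^2+y_1^2\big)^{1/2},\qquad N(t)=t|r|+t^{3/2}\big(|r'|+\sqrt\lambda\,|r|\big).$$
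We have $\|d\|_{L^2(\nu)}\le CD$. By integration and dominated convergence, it suffices to show that $N(t)\le Cd$ for $t\ge1$, uniformly in $\lambda$, and that $N(t)\to0$ for each fixed $\lambda$.

*Case $\lambda\le3/16$.* Write $\lambda=\mu-\mu^2$ with $0\le\mu\le\frac14$, so that $\lambda\le\mu\le2\lambda$. Then
$$y=Ae^{-\mu t}+Be^{-(1-\mu)t},\qquad A=\frac{(1-\mu)y_0+y_1}{1-2\mu},\qquad B=y_0-A .$$
Thus $|A|+|B|\le Cd$ and $y_0+y_1=(1-\mu)A+\mu B$. With $\delta=e^{-\lambda t}-e^{-\mu t}$, this gives
$$r=-A\delta+\mu(A-B)e^{-\lambda t}+Be^{-(1-\mu)t}.$$
Since $0\le\delta\le\mu^2te^{-\lambda t}$ and $\delta'=\mu^2e^{-\lambda t}-\mu\delta$, we get
$$|r^{(j)}|\le Cd\,\big[\lambda^j(\lambda+\lambda^2t)e^{-\lambda t}+e^{-3t/4}\big],\qquad j=0,1.$$
Put $s=\lambda t$ and use $\lambda\le\sqrt\lambda\le1$. Then
$$N(t)\le Cd\,\big[(1+\sqrt s)(s+s^2)e^{-s}+t^{3/2}e^{-3t/4}\big],$$
which gives both claims.

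*Case $\lambda>3/16$.* Put
$$q=y'^2+\lambda y^2,\qquad L=\tfrac12y'^2+\tfrac12(y+y')^2+\lambda y^2 .$$
The equation gives $L'=-q$. Also
$$\tfrac12q\le L\le\tfrac32y'^2+(1+\lambda)y^2\le7q .$$
Hence $L(t)\le\frac32d^2e^{-t/7}$, and so $|y|+|y'|+\sqrt\lambda|y|\le Cd\,e^{-t/14}$. The function $(y_0+y_1)e^{-\lambda t}$ satisfies the same bound for $t\ge1$, because $(1+\lambda)e^{-\lambda t}\le Ce^{-\lambda t/2}\le Ce^{-t/14}$. Thus $N(t)\le Cd\,t^{3/2}e^{-t/14}$. ∎

## 4. Proof of Theorem 1

The estimates (1) are contained in Lemmas 4 and 5. For $t\ge1$, (2) follows from the same lemmas and
$$E_R(u;t)\le2E_R(v;t)+2E(u-v;t).$$
For $t\le1$, (2) holds because the energy is nonincreasing and $E(u;0)\le CD^2$.

Letting $R\to\infty$ in (2) gives (3) for $\beta=0$. For $\beta>0$, use
$$\langle x\rangle^{-\beta}\le\beta\int_{\max\{1,|x|\}}^\infty R^{-\beta-1}\,dR .$$
With $T=\sqrt{1+t}$, Fubini's theorem and (2) give
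$$\int_{\mathbb R}\frac{\mathcal E(u)}{\langle x\rangle^\beta}\,dx\le\beta\int_1^\infty\frac{E_R(u;t)}{R^{\beta+1}}\,dR
\le C(D^2+F^2)\,T^{-6}\Big(\beta\int_1^TR^{-\beta}dR+T^{1-\beta}\Big).$$
Evaluating the last integral gives all three cases of (3). ∎

## 5. Proof of Theorem 2

In this section constants may also depend on the data and on $\beta$. Write $\|g\|_R=\|g\|_{L^2(-R,R)}$.

**The test function.** Let $\psi$ solve $\psi''=V\psi$ with $\psi(0)=1$ and $\psi'(0)=0$. It is convex as long as it is positive, so it is convex and at least $1$ everywhere. For $x\ge0$ we have $\psi'\ge0$ and $\psi\le1+x\psi'$. Hence
$$\big(\log(1+\psi')\big)'=\frac{V\psi}{1+\psi'}\le(1+x)V .$$
The right side is integrable on $(0,\infty)$, and the case $x\le0$ is symmetric. Thus $|\psi'|\le C$ and $\psi\le C\langle x\rangle$. In particular, $M:=\int f\psi$ is finite and positive.

Fix $\chi\in C_c^\infty(-1,1)$ with $\chi(0)=1$. For $R\ge1$, put $\varphi_R(x)=\psi(x)\chi(x/R)$. Then $\varphi_R\in H^2$ and
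$$S\varphi_R=-2R^{-1}\psi'\chi'(x/R)-R^{-2}\psi\chi''(x/R).$$
It follows that $\|\varphi_R\|\le CR^{3/2}$ and $\|S\varphi_R\|\le CR^{-1/2}$. By dominated convergence, $(f,\varphi_R)\to M$ as $R\to\infty$.

**The $L^2$ lower bound.** By (1) and $\|v(s)\|\le\|f\|$, we have $\int_0^t\|v(s)\|\,ds\le Ct^{1/4}$ for $t\ge1$. Therefore
$$\big|(v(t),\varphi_R)-(f,\varphi_R)\big|=\Big|\int_0^t(v(s),S\varphi_R)\,ds\Big|\le Ct^{1/4}R^{-1/2}.$$
Take $R=K\sqrt t$, where $K\ge a$ is a sufficiently large constant. Then, for all $t\ge1$,
$$M/2\le(v(t),\varphi_R)\le CR^{3/2}\|v(t)\|_R .$$
Since $\|u(t)-v(t)\|\le Ct^{-1}$, we conclude that for large $t$
$$\|v(t)\|_{K\sqrt t}\ge ct^{-3/4},\qquad\|u(t)\|_{K\sqrt t}\ge ct^{-3/4}.\tag{10}$$
This proves the first inequality in (4).

**The energy lower bound.** For $R\ge a$ and $g\in H^1$,
$$\|g\|_R^2\le CR^2\int_{-R}^R(g'^2+Vg^2).\tag{11}$$
Indeed, let $\xi$ minimize $|g|$ on $[-a,a]$. Then $mg(\xi)^2\le\int_{-a}^aVg^2$, and $|g(x)|\le|g(\xi)|+\sqrt{2R}\,\|g'\|_R$ for $|x|\le R$. Squaring and integrating gives (11).

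By (10) and (11), $E_{K\sqrt t}(u;t)\ge ct^{-5/2}$ for large $t$. Since $\langle x\rangle^{-\beta}\ge ct^{-\beta/2}$ for $|x|\le K\sqrt t$, the second inequality in (4) follows.

**The integrated bounds.** Divide either integral in (5) by $\log(1+t)$. The quotient is continuous on $(0,\infty)$. It is positive there, since otherwise $u$ would vanish on an initial time interval and $f$ would be zero. By (4), its lower limit as $t\to\infty$ is positive. It is therefore bounded away from zero on every interval $[t_0,\infty)$ with $t_0>0$.

As $t\to0$, the two quotients tend to $\|u_0\|^2$ and $E(u;0)>0$, respectively. This proves (5) in the stated ranges.

**The local energy.** Suppose $\operatorname{supp}f\subset[-\rho,\rho]$, where $\rho\ge a$. By (10) and (11), for large $t$,
$$ct^{-3/2}\le\|v(t/2)\|^2=(v(t),f)\le\|f\|\,\|v(t)\|_\rho\le CE_\rho(v;t)^{1/2}.$$
Lemma 5 gives $E(u-v;t)=o(t^{-3})$. Hence, for large $t$,
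$$E_\rho(u;t)\ge\tfrac12E_\rho(v;t)-E(u-v;t)\ge ct^{-3}.$$
This completes the proof. ∎

**Remark.** The sign of $f$ was used only to ensure $M>0$. Replacing $u$ by $-u$ if necessary, Theorem 2 holds whenever $\int f\psi\ne0$.
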